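\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{New universal equations in every positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classes on $\Mb_{g,n}$ orthogonal to the tautological ring are shown to be exactly those killed by an explicit boundary push-forward to higher genus. The proof combines the vanishing of an Euler class with the Madsen-Weiss theorem. We deduce that genus $h$ Gromov-Witten theory, for $h\geq 3$, satisfies universal equations which do not follow from the tautological relations of genus at most $9h/8$. A second construction gives new equations in genus 1 and 2. In particular, the WDVV and Getzler equations are not complete in genus 1. These results answer, in positive genus, two questions of X. Liu and R. Pandharipande.
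\end{abstract}


\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Universal equations}
Let $RH^*(\Mb_{g,n})\subset H^*(\Mb_{g,n})$ be the tautological ring in rational cohomology. A stable graph $\Gamma$ of genus $g$ with $n$ legs determines a gluing map
$$\iota_\Gamma:\Mb_\Gamma=\prod_v \Mb_{g(v),n(v)}\rightarrow \Mb_{g,n}.$$
An {\em expression} on $\Mb_{g,n}$ is a finite formal sum $\xi=\sum(\Gamma,\alpha_\Gamma)$, where $\alpha_\Gamma$ is a tautological class on $\Mb_\Gamma$. The {\em height} of $\xi$ is the largest vertex genus which occurs. We call $\xi$ a {\em relation} if
$$[\xi]=\sum\iota_{\Gamma*}\alpha_\Gamma=0\in H^*(\Mb_{g,n}).$$

A relation of height $h$ gives an equation among the Gromov-Witten invariants of genus at most $h$ of every nonsingular projective variety. The classical examples, WDVV and Getzler's equation \cite{Ge}, have $g=h$. Liu and Pandharipande \cite{LP} found relations with $g=h+1$,
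\begin{equation}\label{lp}
\iota_*\Big(\sum_{a+b=2h+r}(-1)^a\psi_1^a\psi_2^b\Big)=0,\qquad
\iota:\Mb_{h,2}\rightarrow\Mb_{h+1},\quad r\geq 1.
\end{equation}
They asked whether boundary embeddings in still higher genera produce further equations in genus $h$, and whether there are new equations in genus 0 and 1. The problem is taken up again in \cite{Pa}, and an extension of \eqref{lp} to $r=0$ is proved in \cite{JW}.

We will use a strong notion of novelty. A {\em $G$-theory} is a finite dimensional $\Q$-vector space $V$ with a nondegenerate symmetric form $\eta$ and a unit, together with classes
$$\Omega_{g,n}\in H^*(\Mb_{g,n})\otimes (V^*)^{\otimes n},\qquad g\leq G,$$
satisfying all the axioms of a cohomological field theory (CohFT) with unit \cite{PPZ} on the moduli spaces of genus at most $G$. Let $\Omega_\Gamma$ be the product of the vertex classes, contracted with $\eta^{-1}$ along the edges. For $\xi$ of height at most $G$, set
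$$\langle\xi\rangle_\Omega=\sum\int_{\Mb_\Gamma}\alpha_\Gamma\,\Omega_\Gamma\ \in (V^*)^{\otimes n}.$$
The universal equation of a relation $\xi$ is $\langle\xi\rangle_\Omega=0$.

A $G$-theory satisfies the equation of every relation on every $\Mb_{g,n}$ with $g\leq G$, and therefore all consequences of these equations. We say a relation is {\em independent of genus $G$} if its equation fails for some $G$-theory. The relations \eqref{lp} are not independent of genus $h$, see Section \ref{ext}. To our knowledge, no relation of height $h$ has previously been shown to be so.

\subsection{Attaching tails}\label{tails}
Our main tool is a push-forward whose kernel can be determined exactly. Fix $(g,n)$ with $2g-2+n>0$ and an even integer $k$ satisfying
$$k>3\delta,\qquad \delta=3g-3+n.$$
Let $N=k(2g-2+n)$. Consider the maps
$$\Mb_{g,n}\xleftarrow{\ \pi\ }\Mb_{g,n+N}\xrightarrow{\ \jmath\ }\Mb_{g+kN,n}.$$
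Here, $\pi$ forgets the last $N$ markings, and $\jmath$ attaches at each of them a fixed irreducible rational curve with $k$ nodes. We call these curves the {\em tails}. In Section \ref{euler}, we define a product $\eu$ of $N$ divisor classes on $\Mb_{g,n+N}$, which expresses the condition that the $N$ markings are the zeros of a given $k$-differential. Let
$$\T(\alpha)=\frac{1}{N!}\,\jmath_*\big(\eu\cdot\pi^*\alpha\big).$$

\begin{theorem}\label{kernel}
For $\alpha\in H^*(\Mb_{g,n})$, we have $\T(\alpha)=0$ if and only if
$$\int_{\Mb_{g,n}}\alpha\,\beta=0\quad\text{for all }\beta\in RH^*(\Mb_{g,n}).$$
\end{theorem}

A tautological class orthogonal to the tautological ring need not vanish \cite{PT}. Theorem \ref{kernel} converts every such class into a true relation. The height does not increase, since the tails are rational.

\subsection{Higher boundary embeddings}
The first question of Liu and Pandharipande has a positive answer. In fact, no bounded increase of the genus suffices to produce all the equations.

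\begin{theorem}\label{gap}
Let $h,j,c\geq 0$ be integers satisfying
$$8j+3c\leq h,\qquad c<h-2.$$
For some $g$, there is a linear map $P\mapsto\xi_P$ from polynomials of codimension $c$ in $\kappa_1,\kappa_2,\ldots$ to relations of height at most $h$ on $\Mb_g$ such that $\xi_P$ is independent of genus $h+j$ for every $P\neq 0$.
\end{theorem}

For $c=0$ and any $h\geq 3$, we obtain a genus $h$ equation which cannot be derived from the moduli spaces of genus at most $9h/8$. The theory which violates the equation has rank 1.

\subsection{Low genus}
For markings $a,b$ of a genus 1 moduli space, let $D_{ab}$ be the pull-back from $\Mb_{1,\{a,b\}}$ of the divisor where the two points collide. On $\Mb_{1,I\cup\{\star\}}$, define
$$\theta_{ab}=D_{a\star}+D_{b\star}-D_{ab}+\lambda_1,\qquad a,b\in I.$$
For $I\subset\{1,2,3,4\}$, let $\iota_I:\Mb_{1,I\cup\{\star\}}\times\Mb_{1,I^c\cup\{\star\}}\rightarrow\Mb_{2,4}$ be the gluing map. Let
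\begin{multline*}
\zeta=2\,\iota_{1234*}\big((\theta_{14}\theta_{23}-\theta_{13}\theta_{24})\otimes 1\big)\\
-3\,\iota_{14*}(\theta_{14}\otimes\theta_{23})+3\,\iota_{13*}(\theta_{13}\otimes\theta_{24}).
\end{multline*}

\begin{theorem}\label{low}
{\rm (i)} The class $\zeta\in H^6(\Mb_{2,4})$ is the push-forward of a tautological class on $\Mb_{1,6}$. The resulting relation of height 1 is independent of genus 1.

{\rm (ii)} There is a relation of height 2 on $\Mb_{3,2}$ which is independent of genus 2.
\end{theorem}

The equation in (i) is quadratic in the genus 1 potential. It fails for a 1-theory of rank 5 with cubic genus 0 potential and with genus 1 potential $F_1=\frac{1}{12}t't''$, for two flat coordinates $t',t''$. Hence, WDVV and Getzler's equation do not imply all universal genus 1 equations, although they generate all relations among the strata of $\Mb_{1,n}$ \cite{Pe1}. Theorems \ref{gap} and \ref{low} together give the following result.

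\begin{cor}
For every $h\geq 1$, there is a universal equation in genus $h$ Gromov-Witten theory which is not a consequence of the tautological relations of genus at most $h$.
\end{cor}

We do not settle the case $h=0$. Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt \cite{CKPPPS} have recently found a relation of height 0 on $\Mb_{2,14}$ outside the span of the 3-spin relations. We do not know whether a solution of WDVV can violate it. All of our relations are proved in cohomology, which is sufficient for Gromov-Witten theory.

\subsection{Related work}
Raising the genus in order to use stable cohomology is the central idea of Teleman's classification \cite{Te}. The expression built in Section \ref{gapproof} is one coefficient of the Givental-Teleman formula with denominators cleared. The link between universal equations and Givental's group is due to Lee \cite{Le}. The evaluation bundles of Section \ref{euler} go back to Faber \cite{Fa}. Deformations of a topological theory by classes vanishing on the boundary appear in \cite{PZ}, and a general deformation theory is developed in \cite{DSVV}. The vanishing of $\zeta$ on compact type comes from Petersen's calculations on $\A_2$ \cite{Pe2}.

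\section{The kernel of $\T$}

\subsection{Background}\label{back}
We will use the following results.
\begin{enumerate}
\item[(a)] If $3i\leq 2g-2$, then $H^i(M_{g,n})$ is spanned by monomials in the $\kappa$ and $\psi$ classes for every $n$. If $3c\leq g$, the $\kappa$ monomials of codimension $c$ are independent in $H^{2c}(M_g)$. See \cite{Ha1,Bo,Lo,MW}.
\item[(b)] The cohomology of $\Mb_{0,n}$ is tautological \cite{Ke}. So is the even cohomology of $\Mb_{1,n}$ for all $n$, and of $\Mb_{2,n}$ for $n<20$ \cite{Pe1,Pe3}.
\item[(c)] A class on $\Mb_{g,n}$ which vanishes on the complement of a union of closed strata is a sum of push-forwards from the corresponding spaces $\Mb_\Gamma$ \cite[8.2.8]{De}.
\end{enumerate}

\subsection{Euler classes}\label{euler}
Let $\Mb_{g,n|N}$ be Hassett's space \cite{Has} of curves with $n$ heavy markings and $N$ light markings $x_1,\ldots,x_N$. The light markings may coincide with each other, but avoid the nodes and the heavy markings. We assume $\chi=2g-2+n\geq 0$. Let $\omega_{\log}$ be the dualizing sheaf twisted by the heavy markings only. Its degree is nonnegative on every component and has total $\chi$.

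For $k\geq 2$ even, let $\eu_{k,N}$ be the top Chern class of the rank $N$ bundle with fiber
$$H^0\big(\omega_{\log}^{k}|_{x_1+\cdots+x_N}\big).$$
In terms of the cotangent lines and diagonals of the light markings,
$$\eu_{k,N}=\prod_{a=1}^N\Big(k\widehat\psi_a-\sum_{b<a}\Delta_{ab}\Big).$$

\begin{lemma}\label{van}
If $n\geq 1$ and $N>k\chi$, then $\eu_{k,N}=0\in H^{2N}(\Mb_{g,n|N})$.
\end{lemma}

\begin{proof}
A section of $\omega_{\log}^k$ has a residue, the coefficient of $(dz/z)^k$, at each node and heavy marking. Since $k$ is even, the residue at a node does not depend on the branch. Call a section {\em positive} if all its residues have positive real part.

Every curve carries a section with all residues equal to 1. Indeed, let $C$ be a component of the normalization, with divisor $\Sigma$ of nodes and heavy markings. If $\omega_C(\Sigma)$ has degree 0, we take $(dz/z)^k$. Otherwise,
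$$H^1\big(C,\omega_C\otimes\omega_C(\Sigma)^{k-1}\big)=0,$$
so the residues can be prescribed freely.

Positivity is an open and convex condition, preserved by automorphisms. By a partition of unity, the vector bundle with fiber $H^0(\omega^k_{\log})$ has a continuous section $s$ which is everywhere positive. Since $n\geq 1$, every component of every curve contains a node or a heavy marking. So $s$ vanishes identically on no component, and has exactly $k\chi<N$ zeros on each curve. Therefore $s|_{x_1+\cdots+x_N}$ is a nowhere vanishing section of the rank $N$ bundle.
\end{proof}

We now return to the values of $k$ and $N=k\chi$ fixed in Section \ref{tails}. Let
$$\rho:\Mb_{g,n+N}\rightarrow\Mb_{g,n|N}$$
be the reduction map, and define the tautological class $\eu=\rho^*\eu_{k,N}$. Over a fixed nonsingular pointed curve, a general section of $\omega_{\log}^k$ cuts out transversely the $N!$ orderings of its zeros. Hence,
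\begin{equation}\label{deg}
\pi_*\eu=N!\,.
\end{equation}

\begin{lemma}\label{small}
Let $\Gamma$ be a stable graph for $\Mb_{g,n+N}$ with a vertex $v$ satisfying
$$g(v)\geq 1,\qquad \dim\Mb_{g(v),n(v)}<k.$$
Then $\iota_\Gamma^*\eu=0$.
\end{lemma}

\begin{proof}
The map $\rho$ contracts the rational trees which have only one heavy marking or attaching node. So $\rho\circ\iota_\Gamma$ factors through a product of Hassett spaces
$$\prod_w\Mb_{g(w),n_w|N_w}$$
indexed by the surviving vertices, with the surviving half-edges as heavy markings. The map to the factor indexed by $w$ depends only on $\Mb_{g(w),n(w)}$. The class $\iota_\Gamma^*\eu$ is the pull-back of $\prod_w\eu_{k,N_w}$.

Let $\chi_w=2g(w)-2+n_w$. Then $\sum N_w=k\sum\chi_w$. If $N_w>k\chi_w$ for some $w$, there are at least two surviving vertices, so $n_w\geq 1$ and Lemma \ref{van} applies. Otherwise, $N_w=k\chi_w$ for all $w$. The vertex $v$ survives and has $\chi_v\geq 1$. Its factor has codimension $N_v\geq k$ and is pulled back to a space of dimension less than $k$.
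\end{proof}

\subsection{Pull-back by $\jmath$}\label{pull}
Let $\Gamma$ be a stable graph for $\Mb_{g+kN,n}$, and let $\beta\in H^*(\Mb_\Gamma)$. We compute $\jmath^*\iota_{\Gamma*}\beta$ by the excess intersection formula \cite[Appendix A]{GP}. The result is a sum of push-forwards from strata $\Mb_{\Gamma'}$ of $\Mb_{g,n+N}$. In each term, the edges of $\Gamma$ are identified with all the edges of $\Gamma'$, some of the nodes attaching the tails, and some of the nodes of the tails.

Since the tails are constant, a node of a tail has excess factor 0, and an attaching node has excess factor $-\psi$ at the corresponding marking. In a nonzero term, every vertex of $\Gamma$ is therefore of one of two kinds:
\begin{enumerate}
\item[(1)] a single tail, of genus $k$ and valence 1,
\item[(2)] a vertex $v$ of $\Gamma'$ merged with $m\geq 0$ tails, of genus $g(v)+km$ and valence $n(v)-m$.
\end{enumerate}

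\subsection{Proof of Theorem \ref{kernel}}
The adjoint of $\T$ is the degree preserving map
$$\T^*(\gamma)=\frac1{N!}\,\pi_*(\eu\cdot\jmath^*\gamma).$$
By Poincar\'e duality, we must show that the image of $\T^*$ is $RH^*(\Mb_{g,n})$.

Let $\gamma\in H^i(\Mb_{g+kN,n})$. We may assume $i\leq 2\delta$. Call a vertex {\em small} if its genus lies between 1 and $3\delta$. At a vertex which is not small, every class of degree at most $2\delta$ is the sum of a tautological class and boundary push-forwards, by Section \ref{back}. Iterating, we write $\gamma$ as the sum of a tautological class and of classes $\iota_{\Gamma*}\beta$, where $\Gamma$ has at most $\delta$ edges and has a small vertex $v$.

Since $g(v)<k$, the vertex $v$ is of kind (2) with $m=0$ in every nonzero term of $\jmath^*\iota_{\Gamma*}\beta$. So $v$ is a vertex of $\Gamma'$ of genus at most $g$ and valence at most $2\delta+n$, and
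$$\dim\Mb_{g(v),n(v)}\leq 3\delta<k.$$
By Lemma \ref{small}, $\eu\cdot\jmath^*\iota_{\Gamma*}\beta=0$. Hence, $\T^*(\gamma)$ is tautological.

For the converse, consider a stratum $\Gamma_0$ of $\Mb_{g,n+N}$ decorated by a monomial in $\kappa$ and $\psi$ classes. We modify each of the last $N$ legs. If the leg carries no $\psi$ class, delete it and add $k$ to the genus of its vertex. If it carries $\psi^a$ with $a\geq 1$, lower the exponent to $a-1$ and join the leg to a new vertex of genus $k$. We obtain a decorated stratum of $\Mb_{g+kN,n}$, which we pull back by $\jmath$.

Since $k>g$, the genus of a vertex of kind (2) determines both $g(v)$ and $m$. By stability, such a vertex cannot have genus $k$ and valence 1. So the new vertices are exactly those of kind (1), and every $\Gamma'$ which occurs is $\Gamma_0$ with the last $N$ legs relabeled. The excess factors restore the original monomial, with the same sign in all terms. The pull-back is thus a nonzero multiple of the $S_N$-symmetrization of the original class.

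We conclude that every $S_N$-invariant tautological class lies in the image of $\jmath^*$. For $\beta\in RH^*(\Mb_{g,n})$, write $\pi^*\beta=\jmath^*\gamma$. Then $\T^*(\gamma)=\beta$ by \eqref{deg}. \qed

\section{Higher boundary embeddings}

\subsection{Extension from the boundary}\label{ext}
We first construct the theories which will violate the equations of Theorem \ref{gap}.

\begin{lemma}\label{extend}
Let $g\geq 2$, and suppose $H^{6g-7-i}(M_g)=0$. Let classes $c_\Gamma\in H^i(\Mb_\Gamma)$ be given for all stable graphs of $\Mb_g$ with at least one edge, compatibly with isomorphisms and with restriction to deeper strata. Then there is a class in $H^i(\Mb_g)$ which restricts to all the $c_\Gamma$.
\end{lemma}

\begin{proof}
By Deligne's weight spectral sequence (\cite{De}, see \cite[Section 3]{BW}), the middle cohomology of
$$H^i(\Mb_g)\rightarrow\bigoplus_{|E(\Gamma)|=1}H^i(\Mb_\Gamma)^{\mathrm{Aut}}\rightarrow\bigoplus_{|E(\Gamma)|=2}\big(H^i(\Mb_\Gamma)\otimes\det E(\Gamma)\big)^{\mathrm{Aut}}$$
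is $\mathrm{gr}^W_iH^{i+1}_c(M_g)$. This group vanishes by Poincar\'e duality, and the given classes form a cocycle.
\end{proof}

Lemma \ref{extend} explains our remark about \eqref{lp}. A relation of height $h$ and codimension $d\geq 2h+1$ on $\Mb_{h+1}$ pairs with classes of degree $i=6h-2d$. We have $H^{2d-1}(M_{h+1})=0$, since the virtual cohomological dimension is $4h-1$ \cite{Ha2}. So the degree $i$ parts of the classes $\Omega_\Gamma$ of any $h$-theory extend to $\Mb_{h+1}$, and the equation holds.{\footnote{The equations with further insertions are treated in the same way, after pushing forward to the boundary strata of $\Mb_{h+1}$.}}

From now on, let $h,j,c$ be as in Theorem \ref{gap}, and let
$$D=3h-3-c>2h-1.$$

\begin{prop}\label{fake}
Let $\gamma\in H^{2D}(\Mb_h)$ restrict to 0 on every boundary stratum. There is an $(h+j)$-theory $\Omega^\gamma$ with $V=\Q$ and $\eta(1,1)=1$ satisfying
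$$\Omega^\gamma_{g,n}=1\ \text{ for }g<h,\qquad \Omega^\gamma_{h,0}=1+\gamma.$$
\end{prop}

\begin{proof}
We construct $c_g\in H^{2D}(\Mb_g)$ for $g\leq h+j$ whose pull-backs $c_{g,n}$ to $\Mb_{g,n}$ satisfy
\begin{equation}\label{add}
\iota_\Gamma^*c_{g,n}=\sum_vc_{g(v),n(v)}.
\end{equation}
By stabilizing $\Gamma$, it suffices to check \eqref{add} for $n=0$. Take $c_{g,n}=0$ for $g<h$, and $c_h=\gamma$.

Let $h<g\leq h+j$. All vertices of a boundary stratum of $\Mb_g$ have genus less than $g$. By induction, the right sides of \eqref{add} are defined and compatible. The number
$$6g-7-2D=6(g-h)+2c-1$$
is odd, and is at most $\frac13(2g-2)$ because $8(g-h)+3c\leq h$. By Section \ref{back}(a) and Lemma \ref{extend}, the class $c_g$ exists.

Let $\Omega^\gamma_{g,n}=1+c_{g,n}$. Since $h+j<2h$, at most one term on the right side of \eqref{add} is nonzero. So \eqref{add} is the splitting axiom. The unit axiom is clear.
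\end{proof}

\subsection{Test theories}
In Sections 2.2--2.4, we also use CohFTs over $\com$ without unit. Givental's group consists of the series $R(z)\in\mathrm{Id}+z\,\mathrm{End}(V)[[z]]$ with $R(z)R^*(-z)=\mathrm{Id}$. It acts on such CohFTs on the left \cite[Section 2]{PPZ}. With $S=R^{-1}$, the class $(R\Omega)_{g,n}$ is a sum over stable graphs, weighted by $1/|\mathrm{Aut}|$, with $\Omega$ at the vertices, $S(\psi)$ on the legs, and
$$\frac{\eta^{-1}-S(\psi)\,\eta^{-1}S(\psi')^{t}}{\psi+\psi'}$$
on the edges. In genus at most $h$, the formula uses $\Omega$ only in genus at most $h$.

Let $e_1,\ldots,e_r$ be an orthonormal basis of $V$. Given $\mu_i,t_{i,m}\in\com$, define a CohFT by
$$\Omega^\circ_{g,n}(e_i,\ldots,e_i)=\mu_i^{2g-2+n}\exp\Big(\sum_{m\geq1}t_{i,m}\kappa_m\Big),$$
with mixed insertions giving 0 and with a sum over $i$ when $n=0$. A {\em test theory} is a CohFT of the form $R\Omega^\circ$. Its classes are sums over graphs whose vertices are colored by $1,\ldots,r$.

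\begin{lemma}\label{span}
The classes $\Omega_{g,0}$ of the test theories span $RH^*(\Mb_g)\otimes\com$.
\end{lemma}

\begin{proof}
Let $B_{ii'}(z,w)=B_{i'i}(w,z)$ be arbitrary polynomials, for $1\leq i,i'\leq r_0$. A symmetric 2-tensor over $\com$ is a sum of squares, so
$$\delta_{ii'}-(z+w)B_{ii'}(z,w)=\sum_{a=1}^rS_{ia}(z)S_{i'a}(w)$$
for some polynomials $S_{ia}$. The $r_0$ rows of $S$ are orthonormal for the form $\sum_af_a(z)f'_a(-z)$ on $\com[[z]]^r$. They can be completed to an orthonormal basis by the Gram-Schmidt process, because an even invertible series has an even square root. After multiplying on the right by a constant orthogonal matrix, we have $S(0)=\mathrm{Id}$. Set $\mu_i=0$ for $i>r_0$. We obtain a test theory in which only the first $r_0$ colors contribute, with edge terms $B_{ii'}$.

We may also repeat the color $i$ a total of $y_i$ times, with the same data $\mu$, $t$, $B$. Each vertex of color $i$ then acquires a factor $y_i$. The resulting class $\Omega_{g,0}$ is a polynomial in the $y_i$, $\mu_i$, $t_{i,m}$, and the coefficients of $B$. All its coefficients lie in the span.

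A monomial linear in every $y_i$ selects graphs with one vertex of each color. The factors from $B$ then specify the edges and their $\psi$ classes, the $\mu_i$ specify the genera, and the $t_{i,m}$ specify the $\kappa$ classes. A nonzero multiple of every decorated stratum class is obtained.
\end{proof}

\subsection{Splitting off a color}\label{split}
We now separate one color from the others using only genus 0 integrals. Let $\Omega$ be any CohFT defined in genus at most $h$. Fix $e\in V$ with $\eta(e,e)=1$, and a number $\mu\neq 0$.

Start with $\Omega^{(0)}=\Omega$. For $m=1,\ldots,D$, define $w_m\in e^\perp$ by
\begin{equation}\label{wm}
\eta(w_m,v)=\mu^{-m-1}\int_{\Mb_{0,m+3}}\Omega^{(m-1)}_{0,m+3}(e,\ldots,e,v),\qquad v\in e^\perp,
\end{equation}
and set
$$r_m(v)=\eta(w_m,v)\,e-(-1)^m\eta(e,v)\,w_m,\qquad \Omega^{(m)}=\exp(r_mz^m)\,\Omega^{(m-1)}.$$
Since $r_m^*=-(-1)^mr_m$, the exponential lies in Givental's group. Let $\widehat\Omega=\Omega^{(D)}$.

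\begin{lemma}\label{rankone}
Let $\Omega$ be a test theory, $e=e_i$, and $\mu=\mu_i\neq0$. There are constants $t_m,s_l$ such that, in codimension at most $D$ and for all $g$ and all $n\geq1$,
\begin{equation}\label{hodge}
\widehat\Omega_{g,n}(e,\ldots,e)=\mu^{2g-2+n}\exp\Big(\sum_{m\geq 1}t_m\kappa_m+\sum_{l\geq 1}s_l\,\ch_{2l-1}(\EE)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each $\Omega^{(m)}$ is a test theory, with matrix $S^{(m)}=S^{(m-1)}\exp(-r_mz^m)$. We prove by induction that
\begin{equation}\label{block}
\eta\big(e,S^{(m)}(z)v\big)=O(z^{m+1}),\qquad v\in e^\perp.
\end{equation}
By the symplectic condition, \eqref{block} implies that $S^{(m)}$ preserves the splitting $\com e\oplus e^\perp$ modulo $z^{m+1}$. The case $m=0$ is trivial.

Suppose $\eta(e,S^{(m-1)}(z)v)=\beta(v)z^m+O(z^{m+1})$. The integral in \eqref{wm} is a sum over colored trees. Call the following items {\em mixed}: the leg $v$ at a vertex of color $i$, a leg $e$ at a vertex of another color, and an edge joining color $i$ to another color. Every tree has a mixed item. Each mixed item contributes codimension at least $m=\dim\Mb_{0,m+3}$. So a contributing tree has one mixed item and no further edge.

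If the mixed item is an edge or a leg $e$, stability forces a further leg $e$ on the vertex of color different from $i$, which is a second mixed item. Only the single vertex of color $i$ remains. It contributes
$$\mu^{m+1}\beta(v)\int_{\Mb_{0,m+3}}\psi_{m+3}^m=\mu^{m+1}\beta(v).$$
So $r_m(v)=\beta(v)e$ for $v\in e^\perp$, and \eqref{block} follows.

For $\widehat\Omega$, mixed items contribute codimension greater than $D$. Only graphs entirely of color $i$ are left. Their sum is the action of a scalar series $\exp(\sum_l f_lz^{2l-1})$ on the $i^{th}$ summand of $\Omega^\circ$. By Mumford's formula \cite{Mu} for $\ch_{2l-1}(\EE)$, the result has the form \eqref{hodge}.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}\label{gapproof}
For arbitrary $(\Omega,e,\mu)$ as in Section \ref{split}, define
\begin{align*}
a_m&=\mu^{-m-1}\int_{\Mb_{0,m+3}}\widehat\Omega_{0,m+3}(e,\ldots,e),&&1\leq m\leq D,\\
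b_l&=\mu^{1-2l}\int_{\Mb_{l,1}}\psi_1^{l-1}\,\widehat\Omega_{l,1}(e),&&1\leq l\leq h,\\
Z_P&=\frac{\mu^{1-2h}}{2h-2}\int_{\Mb_{h,1}}\psi_1\,P\,\widehat\Omega_{h,1}(e),
\end{align*}
where $P$ is pulled back from $\Mb_h$. These integrals involve $\widehat\Omega$ in codimensions $m$, $2l-1$, and $D$ respectively.

Suppose \eqref{hodge} holds. Then $a_m$ is $t_m$ plus a polynomial in $t_1,\ldots,t_{m-1}$. Similarly, $b_l$ is a multiple of $s_l$ plus a polynomial in the $t_m$ and $s_1,\ldots,s_{l-1}$. The multiple is
$$\int_{\Mb_{l,1}}\psi_1^{l-1}\ch_{2l-1}(\EE)=\frac{(-1)^{l-1}}{(2l-1)!}\int_{\Mb_{l,1}}\psi_1^{l-1}\lambda_l\lambda_{l-1}\neq0,$$
see \cite{Fa}. Finally, $Z_P$ is a polynomial in $t_1,\ldots,t_D,s_1,\ldots,s_h$, since $\ch_{2l-1}(\EE)$ vanishes in genus $h$ for $l>h$. None of these polynomials has a constant term. Hence, there is a universal polynomial $\Phi_P$ over $\Q$, linear in $P$ and with $\Phi_P(0,0)=0$, such that
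$$U_P(\Omega,e,\mu)=Z_P-\Phi_P(a,b)$$
vanishes whenever \eqref{hodge} holds.

We now write $U_P$ in terms of graphs, for arbitrary $(\Omega,e,\mu)$. The operator $r_m$ is built from $e$ and $w_m$, and $\eta(e,e)=1$, $\eta(e,w_m)=0$. So $U_P$ is a universal polynomial over $\Q[\mu^{-1}]$ in the numbers $\eta(w_m,w_{m'})$ and in tautological integrals against $\Omega_{g',n'}$, with $g'\leq h$, $n'\geq1$, and insertions among $e,w_1,\ldots,w_D$. By \eqref{wm}, each $w_m$ is in turn a combination of $e,w_1,\ldots,w_{m-1}$ and of vectors dual to genus 0 integrals with one free insertion. The coefficients and the other insertions involve only $e,w_1,\ldots,w_{m-1}$. Substituting repeatedly, we find
\begin{equation}\label{graphs}
U_P(\Omega,e,\mu)=\sum_\Gamma\mu^{-\chi(\Gamma)}\int_{\Mb_\Gamma}\alpha_\Gamma\,\Omega_\Gamma(e,\ldots,e).
\end{equation}
The sum is finite and does not depend on $(\Omega,e,\mu)$. The graphs have height at most $h$ and may be disconnected, but every component has a leg. The exponent of $\mu$ is given by
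$$\chi(\Gamma)=\sum_v\big(2g(v)-2+n(v)\big),$$
because $U_P$ is unchanged by the scaling $\Omega_{g',n'}\mapsto x^{2g'-2+n'}\Omega_{g',n'}$, $\mu\mapsto x\mu$.

Fix a large integer $g_0$. If $\Gamma$ has $L$ legs, then $L\equiv\chi(\Gamma)$ mod 2. Join all the legs to one new vertex of genus 0, and add $q\geq 2$ loops at that vertex, where
$$L+2q-2=2g_0-2-\chi(\Gamma).$$
Decorate the new vertex with the class of a point. Applying this construction to every term of \eqref{graphs}, we obtain an expression $\sigma_P$ of height at most $h$ on $\Mb_{g_0}$.

The point class detects only the codimension 0 part of a theory. For a test theory, the new vertex therefore inserts $\sum_i\mu_i^{L+2q-2}e_i^{\otimes L}$. By Lemma \ref{rankone},
$$\int_{\Mb_{g_0}}[\sigma_P]\,\Omega_{g_0,0}=\langle\sigma_P\rangle_\Omega=\sum_{\mu_i\neq0}\mu_i^{2g_0-2}\,U_P(\Omega,e_i,\mu_i)=0.$$
By Lemma \ref{span} and Theorem \ref{kernel}, we have $\T([\sigma_P])=0$.

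The operation $\T$ lifts to expressions: distribute the $N$ new legs over the vertices in all ways, pull back the decoration, multiply by $\eu/N!$, and attach the tails. Each tail is a genus 0 vertex with $k$ loops and a point class. Let $\xi_P$ be the lift applied to $\sigma_P$. Then $\xi_P$ is a relation of height at most $h$, and is linear in $P$.

It remains to prove independence. Let $P\neq0$. Since $3c\leq h$, the class $P$ is nonzero in $H^{2c}(M_h)$. By Poincar\'e duality, there is a class $\gamma$ in the image of $H^{2D}_c(M_h)\rightarrow H^{2D}(\Mb_h)$ with $\int P\gamma\neq0$. Let $\Omega^\gamma$ be the $(h+j)$-theory of Proposition \ref{fake}.

For $\Omega^\gamma$, take $e=1$ and $\mu=1$. Since $e^\perp=0$, all $w_m$ vanish and $\widehat\Omega=\Omega^\gamma$. The classes of $\Omega^\gamma$ lie in codimensions 0 and $D$, and are trivial in genus 0. Since $D>2h-1$, all $a_m$ and $b_l$ vanish. Hence,
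$$\langle\sigma_P\rangle_{\Omega^\gamma}=U_P(\Omega^\gamma,1,1)=Z_P=\int_{\Mb_h}P\gamma\neq0.$$
The classes of $\Omega^\gamma$ are compatible with forgetful pull-back, and each tail contributes 1. By \eqref{deg} and the projection formula,
$$\langle\xi_P\rangle_{\Omega^\gamma}=\langle\sigma_P\rangle_{\Omega^\gamma}\neq0.$$
So $\xi_P$ is independent of genus $h+j$. \qed

\section{Equations in genus 1 and 2}

\subsection{Product loci}
Let $\mathcal X\rightarrow\A_g$ be the universal principally polarized abelian variety. Let $\VV$ be the standard symplectic local system, and let $\VV_\nu$ be the irreducible local system of highest weight $\nu$.

\begin{lemma}\label{pure}
The lowest weight part of $H^i(\A_g,\VV_\nu)$ vanishes for all $i$ if $g=2$, $\nu=(2,2)$ or $g=3$, $\nu=(1,1,0)$.
\end{lemma}

\begin{proof}
The lowest weight part, of weight $i+|\nu|$, is a quotient of the intersection cohomology of the Satake compactification. The latter is a sum over Arthur parameters $\bigoplus_a\pi_a[d_a]$ whose infinitesimal character has eigenvalues
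$$0,\quad\pm(\nu_b+g+1-b),\qquad 1\leq b\leq g,$$
see \cite[Section 2]{CPT}. Here, the $\pi_a$ are algebraic cuspidal representations of level 1. In both cases the largest eigenvalue is 4, so each $\pi_a$ has motivic weight at most 8. Such a representation is trivial \cite[Theorem F]{CL}. Since the eigenvalues are distinct integers, the parameter must then be $[2g+1]$, which occurs only for $\nu=0$.{\footnote{For $g=2$, we need only $H^2(\A_2,\VV_{2,2})=0$, which is part of the main result of \cite{Pe2}.}}
\end{proof}

Let $\PP_{ab}\in H^2(\mathcal X^n)$ be the Poincar\'e class of the factors $a$ and $b$. After base change by
$$\phi:\A_1\times\A_{g-1}\rightarrow\A_g,$$
it splits as $\PP'_{ab}+\PP''_{ab}$. For $g=2$ and $n=4$, let
$$\tau=\tau_{14|23}-\tau_{13|24},$$
$$\tau_{ab|cd}=2\PP'_{ab}\PP'_{cd}+2\PP''_{ab}\PP''_{cd}-3\PP'_{ab}\PP''_{cd}-3\PP''_{ab}\PP'_{cd}.$$
For $g=3$ and $n=2$, let $\tau=2\PP'_{12}-\PP''_{12}$.

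\begin{prop}\label{ag}
In both cases, $\phi_*\tau=0\in H^6(\mathcal X^n)$.
\end{prop}

\begin{proof}
Multiplication by integers on the $n$ factors splits the Leray spectral sequences, compatibly with $\phi_*$. The class $\tau$ lies in the summand $H^0(\A_1\times\A_{g-1},\VV^{\otimes n})$. Since $\phi_*\tau$ is algebraic, it has lowest weight. By Lemma \ref{pure}, we need only show that the tensor $\tau$ has type $\VV_\nu$. Let $\omega'$ and $\omega''$ be the symplectic forms of the two factors.

For $g=3$, the tensor is $2\omega'-\omega''$. It is alternating and traceless, so has type $\VV_{1,1,0}$.

For $g=2$, reordering the odd classes changes the sign of $\tau_{13|24}$. The tensor is then symmetric in the first two and in the last two arguments. Its value at $(v,v,w,w)$ is
$$4\,(x'^2-3x'x''+x''^2),\qquad x'=\omega'(v,w),\quad x''=\omega''(v,w).$$
As a quadratic polynomial in $v\wedge w$, it has Schur type $(2,2)$. The contraction of a $v$ argument with a $w$ argument is proportional to $\square'+\square''$, where $\square=\partial_{v_1}\partial_{w_2}-\partial_{v_2}\partial_{w_1}$ on each factor. We have $\square x^m=m(m+1)x^{m-1}$, so
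$$(\square'+\square'')(x'^2-3x'x''+x''^2)=6x'-6x''-6x'+6x''=0.$$
The tensor is traceless, so has type $\VV_{2,2}$.
\end{proof}

\subsection{Genus 1 classes}
Let $V=\Q\cdot1\oplus\mm$ be a local Frobenius algebra, with topological field theory $\varpi$. Let $q$ and $\ell$ be linear forms on $\mm$ satisfying
$$q(\mm^3)=0,\qquad\ell(\mm^2)=0.$$
For insertions in $\mm$, define classes $\Lambda_n\in H^4(\Mb_{1,n})$ by
\begin{align*}
\Lambda_2(v_1,v_2)&=2\big(q(v_1)\ell(v_2)+q(v_2)\ell(v_1)\big)\,\lambda_1D_{12},\\
\Lambda_3(v_1,v_2,v_3)&=\sum_{\text{cyclic}}q(v_1v_2)\,\ell(v_3)\,\lambda_1(D_{13}+D_{23}-D_{12}),
\end{align*}
and $\Lambda_n=0$ for other $n$. Extend to insertions of $1$ by pull-back, with $\Lambda_n(1,\ldots,1)=0$.

\begin{lemma}\label{one}
The classes $\Omega_{0,n}=\varpi_{0,n}$ and $\Omega_{1,n}=\varpi_{1,n}+\Lambda_n$ form a 1-theory.
\end{lemma}

\begin{proof}
The class $\lambda_1$ vanishes on the irreducible boundary divisor. So we must only check that the collision of two markings multiplies their insertions. This is clear if one insertion is $1$.

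When markings 1 and 2 collide, $\lambda_1D_{12}$ restricts to $-\lambda_1^2=0$, while $D_{13}$ and $D_{23}$ become equal. So $\Lambda_2$ restricts to 0, and $\Lambda_3(v_1,v_2,v_3)$ restricts to $\Lambda_2(v_1v_2,v_3)$. Finally, $\Lambda_3(v_1v_2,v_3,v_4)=0$ by the conditions on $q$ and $\ell$.
\end{proof}

The Poincar\'e class on the square of an elliptic curve has self-intersection $-2$. Hence,
\begin{equation}\label{twelve}
\int_{\Mb_{1,\{1,2,\star\}}}\lambda_1\theta_{12}^2=-\frac1{12}.
\end{equation}

\subsection{Proof of Theorem \ref{low}}
Let $\mathcal U\subset\Mb_{g,n}$ be the preimage of the union of $M_g$ and the open stratum of curves with two nonsingular components of genera $1$ and $g-1$. Map $\mathcal U$ to $\mathcal X^n$ by the line bundles $\mathcal O((2g-2)x_a)\otimes\omega^{-1}$, twisted to have multidegree 0.

The preimage of the product locus is the union of the divisors $\Delta_I$, where $I$ is the set of markings on the elliptic side. On $\Delta_I$, the elliptic component of the $a^{th}$ line bundle is $(2g-2)(x_a-\star)$ for $a\in I$, and is trivial otherwise. The theta class of $x_a-x_b$ on an elliptic curve is $D_{ab}+\lambda_1$. Therefore $\PP'_{ab}$ pulls back to $(2g-2)^2\theta_{ab}$ if $a,b\in I$, and to 0 otherwise.

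\medskip
\noindent(i) Here $\mathcal U=M^{ct}_{2,4}$, and $\PP''_{ab}$ has the same description with $I^c$ in place of $I$. The product locus is a divisor and there is no excess intersection. Summing over all subsets $I$, we find that $\phi_*\tau$ pulls back to $32\,\zeta$. So $\zeta$ vanishes on $\mathcal U$ by Proposition \ref{ag}. By Section \ref{back}(b) and (c), $\zeta$ is the push-forward of a tautological class in $H^4(\Mb_{1,6})$. We obtain a relation $\xi$ of height 1 and codimension 3.

Let $V$ have basis $1,u_0,u_1,u_2,p$, with
$$u_au_b=\delta_{ab}\,p,\qquad p\cdot\mm=0,\qquad\eta(1,p)=1,$$
and with $1$ orthogonal to itself and to the $u_a$. Let $q$ and $\ell$ be the coefficients of $p$ and $u_0$. Let $\Omega$ be the 1-theory of Lemma \ref{one}. Its genus 1 potential is $\frac1{12}t^{u_0}t^{p}$.

We evaluate $\langle\xi\rangle_\Omega$ at $(u_1,u_2,u_2,u_1)$. Since $\dim\Mb_{2,4}=7$, only the codimension 4 part of $\Omega_\Gamma$ contributes. This part vanishes on $\Mb_{1,6}$, and is the contraction of $\Lambda\otimes\Lambda$ on $\Delta_I$. The contraction is 0 for $I=\{1,2,3,4\}$ and $I=\{1,3\}$. For $I=\{1,4\}$, only the insertion $u_0\otimes u_0$ at the node survives, giving $\lambda_1\theta_{14}\otimes\lambda_1\theta_{23}$. By \eqref{twelve},
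$$\langle\xi\rangle_\Omega(u_1,u_2,u_2,u_1)=-3\Big(-\frac1{12}\Big)^2=-\frac1{48}\neq0.$$

\medskip
\noindent(ii) For $g=3$, the product locus has normal bundle $\EE_1^\vee\otimes\EE_2^\vee$ of rank 2. The normal line of $M_{1,1}\times M_{2,1}$ embeds in it, since the canonical systems have no base points. The Hodge classes vanish on $M_{1,1}$ and $M_2$, so the excess class is the pull-back $\psi$ of the cotangent line class of $\Mb_{2,1}$. By Proposition \ref{ag},
$$\sum_{I\subset\{1,2\}}\iota_{I*}(\psi\,\tau_I)=0\in H^6(\mathcal U),$$
where $\tau_I$ is the pull-back of $\tau$, extended to a divisor class on $\Mb_{1,I\cup\{\star\}}\times\Mb_{2,I^c\cup\{\star\}}$. We may take
$$\tau_{\{1,2\}}=32\,\theta_{12}\otimes1-1\otimes\beta,\qquad\beta\in H^2(\Mb_{2,1}).$$
By Section \ref{back}(b) and (c), the sum can be completed to a relation $\xi$ of height 2 and codimension 3 on $\Mb_{3,2}$. The added terms come from $\Mb_{2,4}$ and from strata with three vertices of genus 1.

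Consider the algebra
$$V=\Q[x,y]/(x^2,y^3)\oplus\Q u\oplus\Q u',\qquad uu'=xy^2,$$
in which all other products of $u$ or $u'$ with basis elements of $\mm$ vanish. The Frobenius trace is the coefficient of $xy^2$. Let $q,\ell,\ell'$ be the coefficients of $y^2,u,u'$. Define $\Omega$ in genus at most 1 by Lemma \ref{one}, and set
$$\Omega_{2,n}(v_1,\ldots,v_n)=\varpi_{2,n}(v_1,\ldots,v_n)+\ell'(v_1\cdots v_n)\,\lambda_1\lambda_2.$$

We check that $\Omega$ is a 2-theory. The axioms for the unit and for rational tails are immediate. On all other boundary divisors, $\lambda_1\lambda_2$ vanishes, so we must show that $\Lambda$ contributes nothing there. The class $\Lambda$ vanishes on basis vectors unless all insertions lie in $\{1,y,y^2,u\}$. The dual basis vectors $xy^2,xy,x,u'$ lie outside this set. So $\Lambda$ gives 0 when it meets both branches of a node. A genus 1 vertex carrying $\varpi$ inserts a multiple of $xy^2$ at the opposite branch, and again $\Lambda$ gives 0.

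We evaluate $\langle\xi\rangle_\Omega$ at $(y,y)$. Since $\dim\Mb_{3,2}=8$, only the codimension 5 part of $\Omega_\Gamma$ contributes. It equals $\lambda_1\theta_{12}\otimes\lambda_1\lambda_2$ on $\Delta_{\{1,2\}}$, and is 0 on the other $\Delta_I$ and on $\Mb_{2,4}$. By restriction, it is also 0 on the strata with three vertices of genus 1. Hence,
$$\langle\xi\rangle_\Omega(y,y)=32\cdot\Big(-\frac1{12}\Big)\int_{\Mb_{2,1}}\psi_1\lambda_1\lambda_2\neq0,$$
and $\xi$ is independent of genus 2. \qed

\end{document}
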